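# A short proof of the small-diffusion selection formula for cooperative systems with two drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Liu recently determined the small-diffusion limit of the principal eigenvalue of a two-component cooperative system with different drifts on an interval. When the minimizing class is unique, Liu also identified the logarithmic limit of the eigenfunction. The proof builds sub- and supersolutions by matched asymptotics. We give a short proof that constructs no boundary layers. It passes to the limit in the eigenfunction itself and treats all zeros of the drifts with one monotone flux.

## 1. Introduction

### 1.1 The problem and previous results

Let $b_1,b_2\in C^1([\ell,r])$ and $M\in C^1([\ell,r];\mathbb R^{2\times2})$, with $M_{12},M_{21}<0$. Put
$$\mathcal Tu=-\operatorname{diag}(b_1,b_2)u'+Mu,\qquad \mathcal L_du=-du''+\mathcal Tu .$$
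By the Krein–Rutman theorem [KR], for each $d>0$ there are a real number $\lambda(d)$ and a $C^2$ function $\varphi=(\varphi_1,\varphi_2)$, positive on $[\ell,r]$, such that
$$\mathcal L_d\varphi=\lambda(d)\varphi,\qquad \varphi'(\ell)=\varphi'(r)=0.\tag{1}$$
Apart from textbook analysis, this is the only result we quote. We normalize $\max_{i,x}\varphi_i(x)=1$ and assume throughout:

**(H)** Every zero $z$ of $b_i$ lies in $(\ell,r)$ and satisfies $b_i'(z)\ne0$, for $i=1,2$.

The limit of $\lambda(d)$ as $d\to0$ was found by Chen and Lou [CL] for scalar equations with gradient drift. Dancer [D] and Lam and Lou [LL] treated systems without drift. Perthame and Souganidis [PS] derived the Hamilton–Jacobi limit for conservative systems with different drifts, where the principal eigenvalue is zero. Problem (1) was solved by Liu [L, Theorem 1.2], whose proof is the only one I know.

### 1.2 Statement

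**Classes.** Let $H(x,\xi)=\max_i\xi(\xi-b_i(x))$. Let $d_H(x,y)$ be the supremum of $w(x)-w(y)$ over Lipschitz viscosity subsolutions of $H(x,w')=0$ with the Neumann condition. The *Aubry set* $\mathcal A$ consists of those $y$ for which $d_H(\cdot,y)$ is a supersolution. Two of its points lie in the same *static class* if $d_H(x,y)+d_H(y,x)=0$.

Let $\beta(x)$ be the median of $0,b_1(x),b_2(x)$, and put $\beta^+=\max(\beta,0)$ and $\beta^-=\min(\beta,0)$. Section 2 checks that
$$d_H(x,y)=\int_y^x\beta^+\quad(x\ge y),\qquad d_H(x,y)=\int_y^x\beta^-\quad(x\le y),\tag{2}$$
$$\mathcal A=\{b_1b_2\le0\}\cup\{\ell:\beta(\ell)<0\}\cup\{r:\beta(r)>0\},\tag{3}$$
and that the classes are the connected components of $\mathcal A$. Note that $\mathcal A\neq\emptyset$.

Let $Z$ be the finite set of zeros of $b_1b_2$. A zero is *common* if both drifts vanish there, and *single* otherwise. A component of $(\ell,r)\setminus Z$ is a *cell* if $b_1b_2<0$ on it, and a *gap* otherwise. In a cell we label the components $p,n$ so that $b_p>0>b_n$.

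The product $b_1b_2$ changes sign exactly at the single zeros. Hence there are finitely many classes, and each is one of the following:

- an endpoint of $[\ell,r]$;
- a common zero with $b_1'b_2'>0$;
- the closure of one cell (a *regular* class);
- the closure of several consecutive cells separated by common zeros (a *composite* class).

**Values.** A $2\times2$ matrix $A$ with negative off-diagonal entries has exactly one eigenvalue with a nonnegative eigenvector. This eigenvector is positive, and the eigenvalue is
$$\sigma(A)=\tfrac12(A_{11}+A_{22})-\sqrt{\tfrac14(A_{11}-A_{22})^2+A_{12}A_{21}} .$$
For $z\in Z$ put $g_z(\vartheta)=\sigma\big(M(z)+\vartheta\operatorname{diag}(b_1'(z),b_2'(z))\big)$ and
$$\omega_z=\begin{cases}\max_{0\le\vartheta\le1}g_z(\vartheta),& z\text{ a common zero},\\ M_{ii}(z)+b_i'(z)^+,& z\text{ a single zero of }b_i.\end{cases}$$

Let $I=(a,b)$ be contained in a cell. A positive solution of $\mathcal Tu=\nu u$ on $I$ is *admissible at level $\nu$* if
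$$[(M-\nu)u]_n(\ell)\ge0\ \text{ in case }a=\ell,\qquad [(M-\nu)u]_p(r)\ge0\ \text{ in case }b=r.$$
Nothing is required at other endpoints. Define
$$\Lambda(I)=\sup\{\nu:\text{ there is an admissible solution at level $\nu$ on }I\}.$$
The value of a class $K$ is
$$\Lambda_K=\begin{cases}\sigma(M(z)),&K=\{z\}\subset\{\ell,r\},\\ \sigma\big(M(z)+\operatorname{diag}(b_1'(z)^+,b_2'(z)^+)\big),&K=\{z\}\subset(\ell,r),\\ \Lambda(G),&K=\overline G\text{ regular},\\ \min\{\Lambda(G),\ \omega_z\},&K\text{ composite}.\end{cases}$$
The last minimum runs over the cells $G$ and common zeros $z$ in $K$.

**Theorem 1.** *Under (H),*
$$\lim_{d\to0}\lambda(d)=\min_K\Lambda_K .$$
*If exactly one class $K_*$ attains the minimum, then $-d\log\varphi_i\to d_H(\cdot,K_*)=\min_{y\in K_*}d_H(\cdot,y)$ uniformly on $[\ell,r]$, for $i=1,2$.*

Liu describes the cell values by boundary value problems. Suppose that no endpoint of $I=(a,b)$ is a common zero. The left endpoint then has one of four types.

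| Type of $a$ | Meaning | Endpoint condition |
|---|---|---|
| repelling | $b_p(a)=0$ | $u_n(a)=0$ |
| attracting | $b_n(a)=0$ | $[(M-\nu)u]_n(a)=0$ |
| domain | $a=\ell$ | $[(M-\nu)u]_n(a)=0$ |
| artificial | $a$ inside the cell | $u_n(a)=0$ |

At $b$, exchange $p$ with $n$ and $\ell$ with $r$. Endpoint values are one-sided limits. A *profile at level $\nu$* is a positive integrable solution of $\mathcal Tu=\nu u$ on $I$ satisfying both endpoint conditions.

For a regular class, Liu's $\Lambda^{\rm reg}$ is the level of a profile. For a cell $G$ of a composite class, $\Lambda_G^{\rm tr}$ is the limit of the levels of profiles on truncations of $G$, in which the common-zero endpoints are moved inward [L, Definitions 1.1 and 1.2].

**Proposition 2.** *Let $I$ be an open subinterval of a cell.*

1. *$\Lambda(I)$ is finite. Suppose the endpoints of $I_k\subset I$ converge to those of $I$, with domain endpoints kept fixed. Then $\Lambda(I_k)\to\Lambda(I)$.*

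*Now suppose that no endpoint of $I$ is a common zero.*

2. *Every profile has level $\Lambda(I)$.*
3. *A profile exists, except possibly when $\Lambda(I)=\omega_z$ for a repelling endpoint $z$. This equality is impossible if the drift $b_i$ vanishing at $z$ satisfies*
$$\int_\ell^r\frac{|b_i(x)-b_i'(z)(x-z)|}{(x-z)^2}\,\mathrm dx<\infty,\tag{4}$$
*for example if $b_i\in C^{1,\alpha}$ with $\alpha>0$.*

Thus $\Lambda^{\rm reg}$ and $\Lambda_G^{\rm tr}$ equal $\Lambda(G)$ whenever they are defined, and Theorem 1 gives all of [L, Theorem 1.2]. The exception in part 3 does occur. Section 7 gives $C^1$ drifts satisfying (H) for which no profile exists, so that the definition in [L] assigns no value. Theorem 1 covers that case too.

### 1.3 What is new

The selection formula is Liu's. What is new is the proof, together with cell values that make sense for all $C^1$ drifts.

The proof in [L] constructs a supersolution and a subsolution near every class. It uses Ornstein–Uhlenbeck profiles, four kinds of endpoint layer, matching on several scales, spectral theory of integral operators with singular kernels, and the representation formula of [I]. None of these is needed here. Our argument has three parts.

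- On each cell the normalized eigenfunction converges to an admissible solution. With two explicit test functions, this gives the upper bound.
- Near any zero $z$, at levels below $\omega_z$, a weighted $L^q$ flux is increasing. Its sign gives the limit a boundary condition on one side of $z$.
- Two pigeonhole arguments find a class, and then a cell in it, where the limit has a boundary condition at both ends. This gives the lower bound.

Several ideas are borrowed.

- The definition of $\Lambda(I)$ imitates the generalized principal eigenvalue of [BNV].
- Minimal solutions of Riccati equations are classical [Ha, Ch. XI], and Lemma 5 is modelled on Weyl's limit-point argument.
- The flux computation is a local relative entropy identity in the spirit of [MMP].
- An $L^q$ estimate with $\vartheta=1/q$, and passage to the adjoint, appear for a frozen operator in [L, Lemma 5.1]. Our "sources" are Liu's "significant classes".
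- The estimates in Lemma 6 follow [PS].

**Conventions.** We write $\{i,j\}=\{1,2\}$. Vector inequalities are componentwise, and $c,C$ are positive constants independent of $d$. The reflection $x\mapsto-x$, $b_i(x)\mapsto-b_i(-x)$ preserves the form of the problem. It exchanges left with right and $p$ with $n$, so we usually treat only left endpoints.

## 2. The Aubry set

A function $w$ is a subsolution if, at every local maximum $x$ of $w-\phi$ with $\phi$ smooth, either $H(x,\phi'(x))\le0$, or $x\in\{\ell,r\}$ and the outward derivative of $\phi$ is $\le0$. For supersolutions, use minima and reverse both inequalities.

We have $H(x,\xi)\le0$ exactly when $\xi\in[\beta^-(x),\beta^+(x)]$. Moreover, $H=0$ at the ends of this interval and $H<0$ inside it. So a Lipschitz subsolution satisfies $\beta^-\le w'\le\beta^+$ almost everywhere. Conversely, these bounds force $\phi'\in[\beta^-,\beta^+]$ at an interior maximum of $w-\phi$. They force $\phi'\ge\beta^-$ at a maximum at $\ell$, and $\phi'\le\beta^+$ at a maximum at $r$. Hence they characterize subsolutions, which proves (2).

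Away from $y$, the function $d_H(\cdot,y)$ is $C^1$, solves $H=0$, and has nonnegative outward derivative at $\ell$ and $r$. So only the point $y$ needs checking. For interior $y$, the slopes touching from below fill $[\beta^-(y),\beta^+(y)]$, except possibly its ends. Thus $y\in\mathcal A$ exactly when $\beta(y)=0$. For $y=\ell$ they fill a half-line with right end $\beta^+(\ell)$, so $\ell\in\mathcal A$ exactly when $\beta(\ell)\le0$. With reflection, this proves (3).

Finally, $d_H(x,y)+d_H(y,x)=\int_x^y|\beta|$ for $x<y$. So the classes are the components of $\mathcal A$.

## 3. The transport system and the flux

Let $I=(a,b)$ lie in a cell, and write $h=x-a$. A nonzero solution $u\ge0$ of $\mathcal Tu=\nu u$ is positive in $I$. Indeed, at a zero of $u_i$ we have $u_i'=0$, hence $u_j=0$, hence $u\equiv0$. If $a\notin Z$, then $u$ extends to $a$, and $u_p(a)>0$ because $u_p'\le Cu_p$ near $a$.

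Up to constant factors, positive solutions correspond through $\rho=u_n/u_p$ to positive solutions of the Riccati equation
$$\rho'=P+Q_\nu\rho+S\rho^2,\tag{5}$$
where
$$P=\frac{|M_{np}|}{|b_n|},\qquad Q_\nu=\frac{\nu-M_{nn}}{|b_n|}+\frac{\nu-M_{pp}}{b_p},\qquad S=\frac{|M_{pn}|}{b_p}.$$
Since $P>0$, a positive solution cannot reach $0$ as $x$ increases. Admissibility at $a=\ell$ reads
$$(M_{nn}(\ell)-\nu)\rho(\ell)\ge|M_{np}(\ell)|.\tag{6}$$
Reflection replaces $\rho$ by $1/\rho$.

Call a positive solution *minimal* if every admissible solution at the same level has ratio $\tilde\rho\ge\rho$ on $I$. Define *maximal* by the reverse inequality.

**Lemma 3.**

(a) *If a solution at level $\nu$ is both minimal and maximal, then $\nu\ge\Lambda(I)$.*

(b) *Let $z\in Z$ be an endpoint of $I$. Then $\Lambda(I)\le\omega_z$ if $z$ is single, and $\Lambda(I)\le\sup_{\mathbb R}g_z$ if $z$ is common.*

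*Proof.* (a) Suppose $\hat\rho$ is admissible at a level $\hat\nu>\nu$. For $x_0\in I$, solve (5) at level $\nu$ with $\rho(x_0)=\hat\rho(x_0)$. Since $Q_\nu<Q_{\hat\nu}$, we have $0<\rho<\hat\rho$ on $(x_0,b)$. By reflection, $\hat\rho<\rho<\infty$ on $(a,x_0)$. By (6) and its reflection, $\rho$ is admissible. It meets $\hat\rho$ only at $x_0$, so different points $x_0$ give different admissible ratios at level $\nu$. But the hypothesis allows at most one.

(b) Let $z=a$, and let $\rho$ be a positive solution at a level $\nu$ above the stated bound. We find a positive function whose derivative is at least $c/h$ near $a$. This is absurd, since $1/h$ is not integrable.

At a single zero, (5) gives near $a$
$$\rho'\ge\frac ch+Q_\nu\rho\quad\text{if }b_n(a)=0,\qquad \Big(\frac\rho h\Big)'\ge\frac ch+\Big(Q_\nu-\frac1h\Big)\frac\rho h\quad\text{if }b_p(a)=0.\tag{7}$$
In the first case $\nu>M_{nn}(a)$, so $Q_\nu>0$ near $a$. In the second case $hQ_\nu\to(\nu-M_{pp}(a))/b_p'(a)>1$. So $\rho$ or $\rho/h$ is the required function.

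At a common zero, $hP$, $hQ_\nu$ and $hS$ converge to the coefficients of the quadratic
$$R(t)=\frac{[(M(a)-\nu)v]_n}{b_n'(a)}-t\,\frac{[(M(a)-\nu)v]_p}{b_p'(a)},\qquad (v_p,v_n)=(1,t).$$
Its constant and leading coefficients are positive. At a positive root, the two numbers $[(M(a)-\nu)v]_i/(b_i'(a)v_i)$ would have a common value $-\vartheta$. Then $\nu=g_a(\vartheta)$, which is excluded. Hence $R(t)\ge2c(1+t^2)$ for $t\ge0$, and so $h\rho'\ge c$ near $a$. ∎

If $b_1'(z)b_2'(z)>0$, then $g_z$ is monotone. Together with Lemma 3(b), this gives one formula for every class other than $\{\ell\}$ and $\{r\}$:
$$\Lambda_K=\min\{\Lambda(G),\ \omega_z:\ G\subset K\text{ a cell},\ z\in Z\cap K\}.\tag{8}$$

The next lemma is the main tool. It holds at every kind of zero, with or without diffusion.

**Lemma 4 (monotone flux).** *Let $z\in Z$ and $\bar\nu<\omega_z$. There are $q>1$, $\delta>0$, $c>0$ and smooth positive weights $m_1,m_2$ with the following property. Let $d\ge0$ be small and $\nu\le\bar\nu$. Let $u$ solve $\mathcal L_du=\nu u$ on a subinterval of $[z-\delta,z+\delta]$, with $u>0$ if $d>0$. Then*
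$$F_d[u]=\sum_i\Big(m_ib_i|u_i|^q+d\,m_i(|u_i|^q)'-d\,m_i'|u_i|^q\Big)$$
*satisfies*
$$F_d[u]'\ge c\,(|u_1|^q+|u_2|^q).$$
*If $z$ is a single zero of $b_i$, then also $\bar\nu<M_{ii}(z)+b_i'(z)/q$.*

*Proof.* For $q>1$ and $k\ge0$ put
$$A=M(z)+q^{-1}\operatorname{diag}\big(b_i'(z)+kb_i(z)^2\big).$$
At a common zero, $\sigma(A)=g_z(1/q)$. At a single zero of $b_i$, $\sigma(A)$ increases to $M_{ii}(z)+b_i'(z)/q$ as $k\to\infty$. So we can fix $q$ and $k$ with $\sigma(A)>\bar\nu$, and the last assertion follows.

Let $v>0$ satisfy $Av=\sigma(A)v$, and set
$$m_i(x)=\frac{e^{kb_i(z)(x-z)}}{|M_{ij}(z)|\,v_j\,v_i^{q-1}},\qquad A(x)=M(x)+q^{-1}\operatorname{diag}\Big(\frac{(m_ib_i)'}{m_i}\Big).$$
Then $A(z)=A$. Write $y_i=|u_i|$. The equation, the convexity of $|\cdot|^q$, and $M_{ij}<0$ give
$$d(y_i^q)''+b_i(y_i^q)'\ge q\,y_i^{q-1}[(M-\bar\nu)y]_i,$$
where the first term is absent if $d=0$. Therefore
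$$F_d[u]'\ge q\sum_im_i(x)\,y_i^{q-1}[(A(x)-\bar\nu)y]_i-d\sum_im_i''y_i^q .$$
Freeze the coefficients of the first sum at $z$ and write $y_i=v_it_i$. Since $[(A-\sigma(A))y]_i=|M_{ij}(z)|v_j(t_i-t_j)$, the frozen sum equals
$$(t_1^{q-1}-t_2^{q-1})(t_1-t_2)+(\sigma(A)-\bar\nu)\sum_im_i(z)y_i^q .$$
This is at least a positive multiple of $y_1^q+y_2^q$. Because $y_i^{q-1}y_j\le y_1^q+y_2^q$, it absorbs the freezing error and the term containing $d$ when $\delta$ and $d$ are small. ∎

Reflection changes the sign of the flux.

**Lemma 5.** *Let $u$ be a positive solution of $\mathcal Tu=\nu u$ on $I=(a,b)$. Each of the following conditions implies that $u$ is minimal.*

(i) *$a\notin Z$, and $u$ satisfies the endpoint condition at $a$.*

(ii) *$a\in Z$, $\nu\le\bar\nu<\omega_a$, and the flux of Lemma 4 satisfies $F_0[u]\ge0$ near $a$.*

*In case (ii), both $|u|^q$ and $|b_n||u_n|^q/h$ are integrable near $a$.*

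*Proof.* Solutions of (5) do not cross. In case (i), either $\rho(a)=0$ or equality holds in (6). So $u$ is minimal.

In case (ii), $F_0[u]$ is bounded below near $a$, so Lemma 4 shows that $|u|^q$ is integrable there. The hypothesis says
$$m_n|b_n|u_n^q\le m_pb_pu_p^q.\tag{9}$$
At least one drift is $O(h)$. Hence $|b_n|u_n^q\le Ch|u|^q$, and $|b_n|u_n^q/h$ is integrable near $a$.

Suppose a positive solution $\tilde u$ at level $\nu$ has $\tilde\rho<\rho$. Then $\tilde u$ also satisfies (9), so it has the same integrability. Since $u$ and $\tilde u$ span the solution space, $|b_n||w_n|^q/h$ is integrable near $a$ for *every* solution $w$.

Now take $x_0$ near $a$, and the solution with $w_p(x_0)=0$ and $w_n(x_0)=1$. On $(a,x_0)$, Lemma 4 gives
$$-m_n|b_n||w_n|^q\le F_0[w]\le F_0[w](x_0)<0 .$$
Thus $|b_n||w_n|^q/h\ge c/h$, a contradiction. ∎

## 4. Limits of the eigenfunction

Evaluate (1) at the maximum and at the minimum of $\varphi_i(x)$ over $(i,x)$. This gives
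$$\min_{i,x}(M_{ii}+M_{ij})\le\lambda(d)\le\max_{i,x}M_{ii}.$$
Fix any sequence $d\to0$. We pass to subsequences freely, and assume $\lambda(d)\to\lambda$. The functions $W_i=-d\log\varphi_i$ satisfy $W_i'(\ell)=W_i'(r)=0$ and
$$dW_i''=W_i'(W_i'-b_i)+d(\lambda(d)-M_{ii})+d|M_{ij}|e^{(W_i-W_j)/d}.\tag{10}$$

**Lemma 6.** *We have $|W_i'|\le C$. Along a subsequence, $W_1$ and $W_2$ converge uniformly to one function $W$. It is constant on each class, and $\min W=0$. Each gap $(s,t)$ has a "peak" $\gamma\in[s,t]$ such that*
$$W'=\beta^+\ \text{ on }(s,\gamma),\qquad W'=\beta^-\ \text{ on }(\gamma,t).$$
*If the gap has an endpoint outside $\mathcal A$, then $\gamma$ is that endpoint.*

*Proof.* A nonzero extremum of $W_i'$ is interior, and there (10) gives $W_i'(W_i'-b_i)\le Cd$. Hence $|W_i'|\le C$. Integrating (10) now gives $d\int e^{(W_i-W_j)/d}\le C$. With the Lipschitz bound, this forces $W_1-W_2\to0$ uniformly. The Arzelà–Ascoli theorem and the normalization give $W$ with $\min W=0$.

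Drop the last term of (10), which is positive, and integrate against nonnegative test functions. Weak lower semicontinuity gives $W'(W'-b_i)\le0$ for both $i$. Thus $\beta^-\le W'\le\beta^+$ almost everywhere, and $W$ is constant on classes.

By reflection, assume $\beta>0$ on the gap, so that $0\le W'\le\beta$ there. We use the following observation.

> (∗) Let $\phi$ be smooth with $0<\phi'<\beta$ on $[x_1,x_2]$. For small $d$, the minimum of $W_i(x)-\phi(x)$ over $i$ and $x\in[x_1,x_2]$ is not attained in $(x_1,x_2)$.

Indeed, at such a minimum $W_i\le W_j$, $W_i'=\phi'$ and $W_i''\ge\phi''$. Then (10) gives $\phi'(\phi'-b_i)\ge-Cd$, which is false for small $d$.

We claim that for every $x\in(s,t)$, either $W'=\beta$ on $(s,x)$ or $W'=0$ on $(x,t)$. Otherwise there are $s<x_1<x<x_2<t$ with
$$W(x)-W(x_1)<\int_{x_1}^x\beta,\qquad W(x)<W(x_2).$$
Choose $\phi$ as in (∗), with $\phi'$ close in $L^1$ to $\beta\mathbf 1_{(x_1,x)}$. Then $W-\phi$ is smaller at $x$ than at $x_1$ and $x_2$, contradicting (∗). So we may take for $\gamma$ the largest point of $[s,t]$ such that $W'=\beta$ on $(s,\gamma)$.

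By (3), the only possible endpoint outside $\mathcal A$ is $s=\ell$. In that case suppose $W(x_2)>W(\ell)$ for some $x_2\in(\ell,t)$. Apply (∗) on $[\ell,x_2]$ with $\phi(x)=\varepsilon x$ and $\varepsilon$ small. The minimum is not at $x_2$. It is not at $\ell$ either, because $(W_i-\phi)'(\ell)<0$. This contradiction shows that $\gamma=\ell$. ∎

Call a class a *source* if it contains no peak.

**Lemma 7.** *There is a source. If $K$ is the only source, then $W=d_H(\cdot,K)$.*

*Proof.* Only a gap between two consecutive classes can have its peak in a class. There is one fewer such gap than there are classes, so a source exists.

Suppose $K$ is the only source. Go through the classes to the right of $K$, from right to left. Each must contain the peak of the gap on its left. If $r\notin\mathcal A$, the last gap has its peak at $r$. So every gap to the right of $K$ has its peak at its right end, and $W'=\beta^+$ to the right of $K$. Likewise $W'=\beta^-$ to the left of $K$. Now use (2) and $\min W=0$. ∎

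Put $N=\varphi_1+\varphi_2$. Then $-d\log N\to W$ uniformly.

**Lemma 8.** *Let $V\subset[\ell,r]\setminus Z$ be an interval, relatively open in $[\ell,r]$, on which $W$ is constant. Then $|\varphi_i'|\le CN$ on each compact subset of $V$.*

*For $x_0\in V$, a subsequence of $\varphi/N(x_0)$ converges locally uniformly in $V$ to a solution $u\ge0$ of $\mathcal Tu=\lambda u$ with $u_1+u_2>0$. If $\ell\in V$ and $b_i(\ell)<0$, then $[(M-\lambda)u]_i(\ell)=0$. The reflected statement holds at $r$.*

*Proof.* Let $J\subset V$ be a compact interval that is a relative neighbourhood of the given compact set. Choose $\kappa>0$ with $|b_i|\ge2\kappa$ on $J$. Let $e_i$ be the left end of $J$ if $b_i>0$, and the right end otherwise. Put
$$f=(M-\lambda(d))\varphi,\qquad E_i(s,y)=\exp\Big(-\frac1d\Big|\int_s^yb_i\Big|\Big)\le e^{-2\kappa|s-y|/d}.$$
Integrating $d\varphi_i''+b_i\varphi_i'=f_i$ gives, for $y\in J$,
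$$\varphi_i'(y)=E_i(e_i,y)\varphi_i'(e_i)+\frac1d\int_{e_i}^yE_i(s,y)f_i(s)\,\mathrm ds.\tag{11}$$

Given $x$ in the compact set, let $y$ maximize $N(y)e^{-\kappa|y-x|/d}$ over $J$. Since $W$ is constant on $J$,
$$\kappa|y-x|\le d\log\frac{N(y)}{N(x)}\to0$$
uniformly in $x$. By the triangle inequality, $N(s)\le N(y)e^{\kappa|s-y|/d}$ for all $s\in J$. So the last term of (11) is $O(N(y))$.

The first term on the right of (11) vanishes if $e_i\in\{\ell,r\}$. Otherwise $|e_i-y|\ge c$, and $|\varphi_i'(e_i)|\le CN(e_i)/d$ by Lemma 6, so this term is $o(N(y))$. Hence $|\varphi_i'(y)|\le CN(y)$. If $y\ne x$, maximality would give $|N'(y)|\ge\kappa N(y)/d$. So $y=x$ for small $d$, and the bound follows.

Consequently $(\log N)'$ is locally bounded, and Arzelà–Ascoli gives a limit $u\geq 0$ with $u_1+u_2>0$. It solves $\mathcal Tu=\lambda u$ in distributions, and hence classically.

Finally, suppose $\ell\in V$ and $b_i(\ell)<0$. Take $x=y=\ell$ in (11) and divide by $N(x_0)$. The left side is zero, and the first term on the right tends to zero. The kernel $d^{-1}E_i(\cdot,\ell)$ converges to a point mass at $\ell$ of weight $1/|b_i(\ell)|$. Hence $[(M-\lambda)u]_i(\ell)=0$. ∎

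Apply Lemma 8 to each cell $G$, with its domain endpoints added. We obtain a positive solution $u^G$ at level $\lambda$ that satisfies the endpoint condition at each domain endpoint. In particular, $u^G$ is admissible, so
$$\lambda\le\Lambda(G)\quad\text{for every cell }G.\tag{12}$$

## 5. Proof of Theorem 1

### Step 1: $\lambda\le\Lambda_K$ for every class

We use the usual touching argument.

> (∗∗) Let $w$ be smooth and independent of $d$ on a compact interval $J$, and positive at some point. Suppose $(\mathcal T-\nu)w<0$ on $J$. At each end of $J$, suppose either that $w\le0$, or that the end is $\ell$ or $r$ and $w'=0$ there. Then $\lambda\le\nu$.

To prove this, suppose $\lambda>\nu$. For small $d$ we have $(\mathcal L_d-\nu)w<0<(\mathcal L_d-\nu)\varphi$ on $J$. Let $t=\max_{i,J}w_i/\varphi_i>0$ and $y=t\varphi-w\ge0$. At a point attaining this maximum, $y_i=y_i'=0\le y_i''$. Hence $[(\mathcal L_d-\nu)y]_i\le0$ there, a contradiction.

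*Boundary classes.* Let $K=\{\ell\}$, so that both drifts are negative at $\ell$. Let $v$ be a positive eigenvector of $M(\ell)$, and let $\nu>\sigma(M(\ell))$. Put $h=x-\ell$ and $w=(\delta^2-h^2)v$. For small $\delta$ and $0\le h\le\delta$,
$$[(\mathcal T-\nu)w]_i=2hb_iv_i+(\delta^2-h^2)[(M-\nu)v]_i<0 .$$
By (∗∗), $\lambda\le\sigma(M(\ell))$.

*Other classes.* By (8), (12) and Lemma 3(b), it remains to prove $\lambda\le\omega_z$ at each common zero $z$. Suppose $\lambda>\omega_z$. Then $\sup_{\mathbb R}g_z>\omega_z$. If $z$ is an endpoint of a cell, this follows from (12) and Lemma 3(b). Otherwise $b_1'(z)b_2'(z)>0$, and $g_z$ is unbounded above. So there are $\vartheta\notin[0,1]$ and $\nu$ with
$$g_z(0),\,g_z(1)<\nu<\min\{\lambda,\,g_z(\vartheta)\}.$$

First let $\vartheta=-s<0$, and put $h=x-z$. Let $v^0$ and $v$ be positive eigenvectors belonging to $g_z(0)$ and $g_z(-s)$. Choose $\delta$ so that, for $|h|\le\delta$,
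$$(M-\nu)v^0<0,\qquad Y:=\big(M-s\operatorname{diag}(b_i/h)-\nu\big)v>0 .$$
Choose $\kappa$ with $\kappa\delta^sv>v^0$, and set
$$w=v^0-\kappa(h^2+\varepsilon)^{s/2}v .$$
As $\varepsilon\to0$, $(\mathcal T-\nu)w$ converges uniformly to $(M-\nu)v^0-\kappa|h|^sY<0$. Also $w(z\pm\delta)<0<w(z)$ for small $\varepsilon$. So (∗∗) gives $\lambda\le\nu$, a contradiction.

If $\vartheta>1$, use the adjoint operator. The substitution $\psi_i=\chi_i\exp(\frac1d\int_\ell^xb_i)$ turns the adjoint of problem (1) into a problem of the form (1) for $\chi$. So the adjoint has a positive $C^2$ eigenfunction $\psi$. Pairing with $\varphi$ shows that its eigenvalue is $\lambda(d)$.

The adjoint has drifts $-b_i$ and the continuous matrix $M^{\mathsf T}+\operatorname{diag}(b_i')$. Its function $g_z$ is therefore $\theta\mapsto g_z(1-\theta)$. Since $1-\vartheta<0$, the argument just given applies with $\psi$ in place of $\varphi$.

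### Step 2: $\lambda\ge\Lambda_K$ for every source

Let $K=\{\ell\}$ be a source. On the adjacent gap $\beta<0$, and the peak is not $\ell$. So $W$ is constant near $\ell$. By Lemma 8, $M(\ell)$ has a nonnegative eigenvector with eigenvalue $\lambda$. Thus $\lambda=\Lambda_K$. The case $K=\{r\}$ is symmetric.

Let $K$ be any other source, and suppose $\lambda<\bar\nu<\Lambda_K$. By (8), Lemma 4 applies at every $z\in Z\cap K$. Let $\Phi_z=F_d[\varphi]$ be the resulting increasing function near $z$.

**Claim.** *If the left end $z$ of $K$ lies in $Z$, then $\Phi_z(z)>0$ for small $d$.*

To the left of $z$ there is a gap whose peak is not $z$. Fix $x_0\in(z-\delta,z)$ to the right of that peak. Then $W'=\beta^-$ on an open interval containing $[x_0,z)$.

- If $\beta>0$ on the gap, then $W$ is constant near $x_0$, and both drifts are positive there. Lemma 8 gives $\Phi_z(x_0)\ge(c-Cd)N(x_0)^q>0$. So $\Phi_z(z)>0$ by monotonicity.
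- If $\beta<0$ on the gap, then $W(x_0)>W(z)$. Hence $N(x_0)^q=o\big(\int_{x_0}^zN^q\big)$. The bound $|W_i'|\le C$ gives $|\Phi_z|\le CN^q$. By Lemma 4,
$$\Phi_z(z)\ge-CN(x_0)^q+c\int_{x_0}^zN^q>0 .$$

This proves the claim. By reflection, $\Phi_z(z)<0$ if $z\in Z$ is the right end of $K$. If $K$ is a single point, this is already a contradiction.

Otherwise, mark each $z\in Z\cap K$ with $+$ if $\Phi_z(z)\ge0$, and with $-$ if not. Along a subsequence, the marks do not depend on $d$. Mark $\ell$ with $+$ and $r$ with $-$. The left end of $K$ is then marked $+$, and the right end is marked $-$. Hence some cell $G=(a,b)\subset K$ has $+$ at $a$ and $-$ at $b$.

If $a\in Z$, then $\Phi_a\ge0$ just to the right of $a$. Normalize $\varphi$ as in Lemma 8 and let $d\to0$. By the derivative bound in that lemma, the terms of the flux containing $d$ tend to zero. Thus $F_0[u^G]\ge0$ near $a$. If instead $a=\ell$, then $u^G$ satisfies the endpoint condition there.

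In both cases $u^G$ is minimal, by Lemma 5. The reflected argument at $b$ shows that it is maximal. Lemma 3(a) now gives $\lambda\ge\Lambda(G)\ge\Lambda_K$, a contradiction.

### Step 3: conclusion

A source exists by Lemma 7. Steps 1 and 2 therefore show that $\lambda=\min_K\Lambda_K$, and that every source attains this minimum. If only $K_*$ attains it, then $K_*$ is the only source, and $W=d_H(\cdot,K_*)$ by Lemma 7. The original sequence $d\to0$ was arbitrary, so both limits hold for the whole family. ∎

This proof used only the continuity of $M$.

## 6. Proof of Proposition 2

**Part 1.** Admissible solutions restrict to admissible solutions. So $\Lambda$ does not decrease when the interval shrinks, and $\Lambda(I)>-\infty$ by (12). On a fixed compact subinterval of $I$, and for large $\nu$, (5) gives $\rho'\ge c(1+\nu\rho+\rho^2)$. Since
$$\int_0^\infty\frac{\mathrm d\rho}{1+\nu\rho+\rho^2}\to0\qquad(\nu\to\infty),$$
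no positive solution exists there for large $\nu$. Thus $\Lambda(I)$ is finite.

Let $u^k$ be admissible on $I_k$ at levels $\nu_k\to\nu$, with $|u^k(x_0)|=1$ at a fixed point $x_0$. By continuous dependence for linear equations, a subsequence converges to a nonzero solution $u\ge0$ at level $\nu$. The convergence holds locally in $I$ and up to every fixed endpoint outside $Z$. So $u$ is positive and admissible on $I$.

Taking $I_k=I$ shows that the supremum defining $\Lambda$ is attained. In general the numbers $\Lambda(I_k)$ are bounded, because $I_k$ eventually contains a fixed interval. Taking $\nu_k=\Lambda(I_k)$ along subsequences gives $\limsup\Lambda(I_k)\le\Lambda(I)$. Since $\Lambda(I_k)\ge\Lambda(I)$, part 1 follows.

**Part 2.** A profile $u$ is admissible, so its level satisfies $\nu\le\Lambda(I)$. Suppose $\nu<\Lambda(I)$.

If $a\in Z$, then $\nu<\omega_a$ by Lemma 3(b), so Lemma 4 applies. The endpoint condition gives $b_nu_n^q\to0$ at $a$: either $u_n\to0$, or $b_n\to0$ and $u_n$ has a finite limit. So $\liminf_{x\to a}F_0[u]\ge0$, and $F_0[u]\ge0$ near $a$ by monotonicity.

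Thus Lemma 5 shows that $u$ is minimal, whether or not $a\in Z$. By reflection it is maximal. This contradicts Lemma 3(a).

**Part 3.** Put $\nu=\Lambda(I)$, and let $\rho$ be an admissible ratio at this level.

*No endpoint in $Z$.* For $\mu$ near $\nu$, let $\rho_\mu^-$ solve (5) at level $\mu$ with the left endpoint condition. Its initial value is $0$ or $|M_{np}(\ell)|/(M_{nn}(\ell)-\mu)$, where the denominator is positive by (6). Define $\rho_\mu^+$ by reflection from the right endpoint condition. By comparison, $\rho_\nu^-\le\rho\le\rho_\nu^+$ on $I$.

Suppose $\rho_\nu^-(x_0)<\rho_\nu^+(x_0)$ at some $x_0\in I$. For $\mu$ slightly above $\nu$, continuous dependence shows that $\rho_\mu^-$ exists on $(a,x_0]$, that $\rho_\mu^+$ exists on $[x_0,b)$, and that $\rho_\mu^-(x_0)<\rho_\mu^+(x_0)$. Then $\rho_\mu^-$ continues over $[x_0,b)$ between $0$ and $\rho_\mu^+$. It is admissible at level $\mu>\Lambda(I)$, which is impossible. So $\rho_\nu^-=\rho_\nu^+$, and this ratio gives a profile.

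*Endpoints in $Z$.* Suppose $\nu<\omega_z$ at each endpoint $z\in Z$. Move these endpoints inward to obtain intervals $I_k$ exhausting $I$. They carry profiles $u^k$ at levels $\Lambda(I_k)\to\nu$. As in part 1, a subsequence converges to a positive solution $u$ at level $\nu$. It satisfies the endpoint conditions at endpoints outside $Z$.

Let $a\in Z$, and apply Lemma 4 with $\nu<\bar\nu<\omega_a$. The flux $F_0[u^k]$ is nonnegative at the left end of $I_k$, where $u^k_n=0$, and it increases. Hence $F_0[u]\ge0$ near $a$. By Lemma 5, $u$ is integrable near $a$. We check the endpoint condition.

- If $a$ is repelling, the equation shows that $u_n'$ is integrable near $a$. So $u_n(a)$ exists. It is zero because $u_n^q/h$ is integrable.
- If $a$ is attracting, then $u_p(a)$ exists for the same reason, and (9) gives $u_n\le Ch^{-1/q}$. Let $E>0$ solve $E'/E=(M_{nn}-\nu)/|b_n|$. Then $E=h^{\alpha+o(1)}$, where $\alpha=(M_{nn}(a)-\nu)/|b_n'(a)|$. The last assertion of Lemma 4 gives $\alpha>1/q$. So $E\to0$ and $Eu_n\to0$ at $a$. By l'Hôpital's rule and the equation for $u_n$,
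$$u_n(a)=\lim_{x\to a}\frac{(Eu_n)'}{E'}=\frac{|M_{np}(a)|\,u_p(a)}{M_{nn}(a)-\nu}.$$

The right endpoint is symmetric, so $u$ is a profile.

*The borderline case.* By Lemma 3(b), it remains to exclude $\nu=\omega_a$ when $a$ is attracting, or when $a$ is repelling and (4) holds. Suppose $\nu=\omega_a$. In the first case $Q_\nu$ is bounded near $a$, because $M\in C^1$. In the second case
$$Q_\nu-\frac1h=\frac{b_p'(a)}{b_p}-\frac1h+O(1)$$
is integrable near $a$. In either case the relevant inequality in (7) has an integrating factor that is bounded above and away from zero. We again obtain a positive function with derivative at least $c/h$, which is impossible. ∎

## 7. A $C^1$ example without a profile

On $[-1,1]$ put $L(x)=3-\log|x|$ and
$$b_1(x)=\frac{xL}{L-2},\qquad b_2=-1,\qquad M=\begin{pmatrix}2x&-1/3\\-1/3&2\end{pmatrix}.$$
Then $b_1\in C^1$, with $b_1(0)=0$ and $b_1'(0)=1$, and (H) holds. The interval $[0,1]$ is a regular class with a repelling left endpoint, and $\omega_0=1$.

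Suppose $u$ is a profile on $(0,1)$. Its level satisfies $\nu\le1$ by Lemma 3(b). From $u_2'+(2-\nu)u_2=u_1/3$ and $u_2(0)=0$ we get
$$U:=\sup u_2\le\tfrac13\|u_1\|_{L^1}.$$
The condition at $1$ gives $u_1(1)\le U/3$. The first equation shows that $y=u_1+U/3$ satisfies $-b_1y'\le y$. Hence
$$u_1(x)\le\frac{2U}3\exp\int_x^1\frac{\mathrm ds}{b_1(s)}=\frac{6U}{xL(x)^2}.$$
Integrating gives $\|u_1\|_{L^1}\le2U\le\frac23\|u_1\|_{L^1}$, a contradiction.

So the existence statement in [L, Lemma 4.2] needs more than $C^1$ regularity of the drifts, and (4) suffices. In this example $\Lambda((0,1))=1$ by Proposition 2, and Theorem 1 holds with that value.
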